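\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Pseudogap regime of a two-dimensional Fermi gas with negative effective range beyond the $T$-matrix approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how a negative effective range $R_s$ moves the two boundaries of the pseudogap regime of a two-dimensional Fermi gas. For the boundary on which the chemical potential vanishes, we prove an explicit inequality that holds in the full two-channel model at every coupling and temperature. The binding energy on this boundary is exponentially small in $x=k_F^2|R_s|$, and a matching lower bound gives the exact rate. For the boundary set by the minimum of the specific heat, $\tilde T$, we derive a cubic equation in a controlled expansion for the degenerate gas. At weak coupling $\tilde T/T_c-1\simeq1.194\sqrt{T_c/T_F}$, where $T_c$ is the superfluid transition temperature, and the effective range only multiplies the binding energy by $e^x$. The dip in the density of states at $\tilde T$ vanishes in this limit. At large $x$ the line of minima has an end point, where the minimum merges with the pairing peak.
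\end{abstract}

\maketitle

\section{Introduction}

Pairing above the superfluid transition has been reported in two-dimensional (2D) Fermi gases \cite{Feld,Murthy}. Its onset is a crossover, so the pseudogap regime must be delimited by a criterion. One choice is the temperature $T^*$ at which the density of states (DoS) develops a 25\% dip \cite{Bauer}. Another is the temperature $\tilde T$ at which the specific heat $C_V$ has a minimum \cite{vanWyk}. On the strong-coupling side, the line $\mu(T_2)=0$ is commonly used to separate many-body from two-body pairing.

Tight confinement produces a negative effective range $R_s$ \cite{Hu}, as does a narrow Feshbach resonance \cite{Gurarie}. Mulkerin, Liu and Hu \cite{MLH} computed $\tilde T$ and $T_2$ numerically for four values of $x=k_F^2|R_s|\le2$, using the ladder approximation. They found that the effective range moves the pseudogap window to weaker binding with little change in its size, and that $\tilde T$ is close to $T^*$ at weak coupling. Quantum Monte Carlo calculations have since given controlled finite-temperature results, but for zero range \cite{He,Ramachandran}. At finite range, Ref.~\cite{Schonenberg} studied the ground state and located the point $\mu=0$ in mean-field theory. We know of no controlled determination of either boundary at finite range and temperature.

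In this work we provide one for each boundary. For $T_2$ we prove bounds that involve no approximation to the many-body problem. They show that, at fixed $\tau=T/T_F<1/\ln2$, the binding energy $\varepsilon_B$ on the line $\mu=0$ obeys
\begin{equation}\label{rate}
\lim_{x\to\infty}\frac1x\ln\frac{\varepsilon_F}{\varepsilon_B}=h(\tau)\equiv-\frac{\tau}{2}\ln\left(1-\sqrt2\,e^{-1/(2\tau)}\right).
\end{equation}
For $\tilde T$ we use an expansion in $T_c/T_F$, where $T_c$ is the Berezinskii-Kosterlitz-Thouless (BKT) temperature. At large $x$ this expansion covers the whole line, which turns out to terminate. The results for $T_2$ are theorems. Those for $\tilde T$ are asymptotic results of perturbation theory, with errors estimated by power counting.

Section~\ref{sec:H} introduces the model and the two methods. Section~\ref{sec:R} derives the boundaries, Sec.~\ref{sec:E} discusses experiments, and Sec.~\ref{sec:C} concludes. We set $\hbar=k_B=1$.

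\section{Hamiltonian}\label{sec:H}

The spin-balanced two-channel model in a periodic box of area $V$ is
\begin{align}
K=\mathcal H-\mu N&=\sum_{\mathbf p\sigma}\xi_{\mathbf p}c^\dagger_{\mathbf p\sigma}c_{\mathbf p\sigma}+\sum_{\mathbf q}\left(\frac{\epsilon_{\mathbf q}}2+\nu-2\mu\right)b^\dagger_{\mathbf q}b_{\mathbf q}+H_{\rm int},\nonumber\\
H_{\rm int}&=\frac g{\sqrt V}\sum_{\mathbf p\mathbf k}\left(b^\dagger_{\mathbf p+\mathbf k}c_{\mathbf k\downarrow}c_{\mathbf p\uparrow}+{\rm H.c.}\right),
\end{align}
with $\epsilon_{\mathbf p}=p^2/2M$ and $\xi_{\mathbf p}=\epsilon_{\mathbf p}-\mu$. Atomic momenta are cut off at $\Lambda$, and we write $\int_{\mathbf p}=V^{-1}\sum_{\mathbf p}$. The two-body problem fixes \cite{MLH}
\begin{equation}
\nu=-\varepsilon_B+g^2\int_{\mathbf p}\frac1{2\epsilon_{\mathbf p}+\varepsilon_B},\qquad g^2=\frac{4\pi E_R}{M},\qquad E_R\equiv\frac1{M|R_s|}.
\end{equation}
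Averages are taken in the Gibbs state of $K$. We let $V\to\infty$ and then $\Lambda\to\infty$, along any sequence on which the density converges, and omit terms that vanish in this limit.

The atomic and molecular occupations are $n_{\mathbf p}$ (per spin) and $N_{\mathbf q}$, and the corresponding densities are $n_a$ and $n_m$. The Fermi energy is defined by $n=n_a+2n_m=M\varepsilon_F/\pi$, so that $x=2\varepsilon_F/E_R$.

\subsection{Exact bounds on the occupations}\label{sec:occ}

For the atoms, $[c_{\mathbf p\uparrow},K]=\xi_{\mathbf p}c_{\mathbf p\uparrow}+J_{\mathbf p}$ with $J_{\mathbf p}=gV^{-1/2}\sum_{\mathbf k}b_{\mathbf p+\mathbf k}c^\dagger_{\mathbf k\downarrow}$. This operator satisfies
\begin{equation}
\{J_{\mathbf p},c^\dagger_{\mathbf p\uparrow}\}=0,\qquad
\{J_{\mathbf p},J^\dagger_{\mathbf p}\}=g^2\int_{\mathbf k}\left(b^\dagger_{\mathbf p+\mathbf k}b_{\mathbf p+\mathbf k}+c^\dagger_{\mathbf k\downarrow}c_{\mathbf k\downarrow}\right).
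\end{equation}
The exact spectral function $A(\mathbf p,\omega)$ is therefore a probability distribution with mean $\xi_{\mathbf p}$ and variance at most
\begin{equation}
\sigma^2=g^2n/2=2E_R\varepsilon_F .
\end{equation}
Let $f$ be the Fermi function. Then $n_{\mathbf p}=\int d\omega\,fA$ and $v_{\mathbf p}\equiv\langle c^\dagger_{\mathbf p\uparrow}J_{\mathbf p}\rangle=\int d\omega\,(\omega-\xi_{\mathbf p})fA$. The Cauchy-Schwarz inequality and $f^2\le f$ give
\begin{equation}\label{v}
|v_{\mathbf p}|\le\sigma\sqrt{n_{\mathbf p}} .
\end{equation}

For $\xi\ge0$ and all $\omega$,
\begin{equation}
f(\omega)\ge f(\xi)+f'(\xi)(\omega-\xi)-|f'(\xi)|\frac{(\omega-\xi)^2}{2T}.
\end{equation}
For $\omega>\xi$ this follows from convexity. For $\omega<\xi$ it follows from $|f''|\le|f'|/T$, which implies $|f'(\omega)|\ge|f'(\xi)|(1-|\omega-\xi|/T)$. We average with $A$ and sum over momenta and spins at $\mu=0$, obtaining
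\begin{equation}\label{na}
n_a\ge\frac M\pi\left(T\ln2-\frac{\sigma^2}{4T}\right).
\end{equation}

For the molecules we combine the Bogoliubov inequality, familiar from Hohenberg's theorem \cite{Hohenberg}, with Roepstorff's inequality \cite{Roepstorff}. If $d_{\mathbf q}$ is any operator with $[d_{\mathbf q},b^\dagger_{\mathbf q}]=1$, then
\begin{equation}\label{Nq}
D_{\mathbf q}\equiv\langle[d_{\mathbf q},[K,d^\dagger_{\mathbf q}]]\rangle>0,\qquad N_{\mathbf q}\ge\frac1{e^{D_{\mathbf q}/T}-1}.
\end{equation}
To see this, let $K_i$ and $p_i$ be the eigenvalues of $K$ and their Gibbs weights, and let $\mathcal L(p,p')=(p-p')/\ln(p/p')$. We have
\[
1=\sum_{ij}d_{ij}b^\dagger_{ji}(p_i-p_j),\qquad D_{\mathbf q}=\sum_{ij}|d_{ij}|^2(p_i-p_j)(K_j-K_i).
\]
Cauchy-Schwarz gives $T\le D_{\mathbf q}\sum_{ij}|b^\dagger_{ji}|^2\mathcal L(p_i,p_j)$. Since $\mathcal L$ is concave and homogeneous, the sum is at most $\mathcal L(N_{\mathbf q}+1,N_{\mathbf q})=1/\ln(1+1/N_{\mathbf q})$. This proves Eq.~(\ref{Nq}).

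The bare choice $d_{\mathbf q}=b_{\mathbf q}$ gives no information, because $\nu$ diverges with the cutoff. We use a dressed molecule,
\begin{equation}\label{d}
d^\dagger_{\mathbf q}=b^\dagger_{\mathbf q}-gQ^\dagger,\qquad
Q^\dagger=\frac1{\sqrt V}\sum_{\mathbf p}\phi_{\mathbf p}c^\dagger_{\mathbf p\uparrow}c^\dagger_{\mathbf q-\mathbf p\downarrow},\qquad
\phi_{\mathbf p}=\frac1{2\epsilon_{\mathbf p-\mathbf q/2}+E}.
\end{equation}
The divergence then cancels, and $D_{\mathbf q}$ depends on the state only through $n_{\mathbf p}$ and $v_{\mathbf p}$. Appendix~\ref{app:D} shows that, for $\mu=0$ and $E=8\varepsilon_F$,
\begin{equation}\label{Dbound}
D_{\mathbf q}\le\left(1+\frac1{4x}\right)\frac{\epsilon_{\mathbf q}}2+\delta_+,\qquad
\delta_+=-\varepsilon_B+E_R\left(\ln\frac{8\varepsilon_F}{\varepsilon_B}+\frac1{\sqrt{48x}}\right).
\end{equation}
Equations (\ref{v}), (\ref{na}) and (\ref{Dbound}) remain true if $M\varepsilon_F/\pi$ is only an upper bound on the density.

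\subsection{Pair fluctuations in the degenerate gas}

For the specific heat we take $\theta\equiv T_c/T_F\ll1$ and $x\theta^2\ll1$. We write $\ell=\ln(1/\theta)$ and $N_0=M/2\pi$. Integrating out the atoms gives an action for $\Delta=gb$. For $q\ll k_F$ and $|\nu_n|\ll\varepsilon_F$, its quadratic kernel is the bare molecular term plus the usual Cooper bubble \cite{LV},
\begin{equation}\label{Gamma}
\frac{\Gamma^{-1}(\mathbf q,i\nu_n)}{N_0}=r+\frac{\epsilon_{\mathbf q}/2-i\nu_n}{2E_R}
+\overline{\psi\left(\frac12+\frac{|\nu_n|+i\mathbf v_F\cdot\mathbf q}{4\pi T}\right)}-\psi\left(\frac12\right).
\end{equation}
Here $\psi$ is the digamma function, the bar is a Fermi-surface average, and
\begin{equation}\label{T0}
r=\ln\frac T{T_0(\mu)},\qquad T_0=\frac{e^{\gamma_E}}\pi\sqrt{2\mu\varepsilon_B}\,\exp\frac{2\mu+\varepsilon_B}{2E_R},\qquad
\kappa\equiv-\frac{\partial r}{\partial\mu}=\frac1{E_R}+\frac1{2\mu},
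\end{equation}
with $\gamma_E$ Euler's constant.

The static modes with $q\xi_0<1$, where $\xi_0^2=7\zeta(3)v_F^2/(32\pi^2T^2)$, have the kernel $N_0(r+\xi_0^2q^2)$. The molecular kinetic energy changes $\xi_0^2$ only by a fraction $O(x\theta^2)$. We call these modes slow and all others fast. Integrating $T\ln(r+\xi_0^2q^2)$ over the slow modes gives
\begin{equation}\label{Omega}
\frac\Omega V=-P_{\rm reg}(T,\mu)+\mathcal A\,r(1-\ln r),\qquad
\mathcal A=\frac T{4\pi\xi_0^2}\simeq a\theta\gamma T^2,\qquad a=\frac{12}{7\zeta(3)}.
\end{equation}
Here $\gamma=2\pi^2N_0/3$ is the Sommerfeld coefficient and $P_{\rm reg}$ is regular at $r=0$.

At fixed $x$, $P_{\rm reg}$ is the ideal Fermi pressure to leading order. At large $x$ the fast modes also contribute. For $v_Fq\gg T,|\nu_n|$, Eq.~(\ref{Gamma}) describes molecules of energy
\begin{equation}\label{wq}
\omega_{\mathbf q}=\frac{\epsilon_{\mathbf q}}2+2E_R\ln\frac{e^{\gamma_E}v_Fq}{2\pi T_0(\mu)} .
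\end{equation}
To logarithmic accuracy, the second term may be evaluated where the two terms are comparable. It then acts as a gap $\delta\simeq E_RL_1$, with $L_1=\ln(\varepsilon_FE_R/T_c^2)$. Equations (\ref{T0}) and (\ref{wq}) give $\partial\delta/\partial\mu\simeq-2$ and $\partial\delta/\partial T=0$. Hence
\begin{equation}\label{Preg}
P_{\rm reg}=N_0\left(\mu^2+\frac{\pi^2T^2}3\right)+2N_0T^2\,{\rm Li}_2(e^{-\delta/T}).
\end{equation}
The corrections to Eqs.~(\ref{Omega}) and (\ref{Preg}) are estimated in Appendix~\ref{app:P}. They are small for $\theta\ll r\ll1$, and we shall find the minimum of $C_V$ in this interval.

\section{Results}\label{sec:R}

\subsection{Specific heat}

Keeping the singular terms of Eq.~(\ref{Omega}), the density and the entropy per unit area are
\begin{equation}
n=n_{\rm reg}+\kappa\mathcal A\ln\frac1r,\qquad s=s_{\rm reg}-\frac{\mathcal A}T\ln\frac1r .
\end{equation}
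Let $\mu_0(T)$, $s_0(T)$ and $C_0=Ts_0'$ refer to $P_{\rm reg}$ alone at density $n$, with primes denoting $d/dT$. Define
\begin{equation}
\chi=\frac{\partial n_{\rm reg}}{\partial\mu},\qquad\alpha=1-\kappa T\mu_0',\qquad G=\frac{\kappa^2\mathcal A}\chi .
\end{equation}
At fixed density, $\mu=\mu_0-(\kappa\mathcal A/\chi)\ln(1/r)$. The Maxwell relation $\partial s_{\rm reg}/\partial\mu=-\chi\mu_0'$ then yields
\begin{equation}\label{rt}
r=\alpha t+G\ln\frac1r,\qquad s=s_0-\frac{\alpha\mathcal A}T\ln\frac1r ,
\end{equation}
where $t$ is $\ln T$ measured from the solution of $T=T_0(\mu_0(T))$. The term containing $G$ arises because the pairs draw atoms from the Fermi sea, which lowers $\mu$ and detunes the resonance. It is a renormalization by a constraint, of the type discussed by Fisher \cite{Fisher}.

Since $dr/dt=\alpha r/(r+G)$, we find
\begin{equation}\label{CV}
\frac{C_V}V=C_0+\frac{\alpha^2\mathcal A}{T(r+G)},\qquad
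\frac1V\frac{dC_V}{dT}=C_0'\left[1-\frac{Br}{(r+G)^3}\right],\qquad B=\frac{\alpha^3\mathcal A}{T^2C_0'} .
\end{equation}
Derivatives of the coefficients give terms that are smaller by a factor of order $r$ at the minimum, up to logarithms. For $\alpha=1$ and $G=0$ the first formula is the Aslamazov-Larkin correction \cite{LV}.

Appendix~\ref{app:P} shows that $C_0'>0$. The minimum of $C_V$ is thus the larger positive root of
\begin{equation}\label{cubic}
(\tilde r+G)^3=B\tilde r ,
\end{equation}
and Eq.~(\ref{rt}) converts $\tilde r$ into $\tilde T$. The function $(r+G)^3/r$ is smallest at $r=G/2$, so the minimum exists precisely when
\begin{equation}\label{exist}
27G^2<4B .
\end{equation}
In that case $\sqrt{B/27}<\tilde r<\sqrt B$. As $B$ is of order $\theta$ up to logarithms, $\theta\ll\tilde r\ll1$.

For fixed $x$ and $\theta\to0$ we have $\alpha\to1$, $C_0'\to\gamma$ and $G=O(\theta^3)$, so $\tilde r\simeq\sqrt{a\theta}$. The BKT point lies at $|t|=O(\theta\ell)$, and therefore
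\begin{equation}\label{Ttilde}
\frac{\tilde T-T_c}{T_c}=\sqrt{\frac{12}{7\zeta(3)}\frac{T_c}{T_F}}\;\left[1+O(1/\ell)\right].
\end{equation}
The coefficient, $\sqrt a=1.194$, does not depend on the effective range.

\subsection{Density of states}

We next evaluate the DoS at $\tilde T$ for fixed $x$. The slow modes give the self-energy $T\int_{\mathbf q}\Gamma(\mathbf q,0)/(\omega^++\xi_{\mathbf p}-\mathbf v_F\cdot\mathbf q)$, with $\omega^+=\omega+i0$. Inserting it once and integrating over $\xi_{\mathbf p}$ gives
\begin{equation}
\frac{\delta\rho(\omega)}{\rho_0}=2\,{\rm Re}\int_{\mathbf q}\frac{T\,\Gamma(\mathbf q,0)}{(2\omega^+-\mathbf v_F\cdot\mathbf q)^2}
=-\frac{T}{\pi N_0\xi_0^2}\int_0^\infty du\,u\cos(2\omega u)\,K_0\!\left(\frac{v_Fu\sqrt r}{\xi_0}\right),
\end{equation}
where $K_0$ is a modified Bessel function. The dip and its fringes are both of order $\theta/r$, as known for clean superconductors \cite{DiCastro}. At $\omega=0$ the result is $-\theta/r$, so that
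\begin{equation}\label{dip}
\left.\frac{\delta\rho(0)}{\rho_0}\right|_{\tilde T}\simeq-\sqrt{\theta/a}=-0.837\sqrt{T_c/T_F}.
\end{equation}

A 25\% dip requires $r=O(\theta)$, whereas $\tilde r\sim\sqrt\theta$. Thus $(T^*-T_c)/(\tilde T-T_c)\to0$, and the two criteria select windows of parametrically different width. Extrapolated to $\theta\approx0.09$, Eq.~(\ref{dip}) reaches 25\%. This may explain the agreement seen in Ref.~\cite{MLH}.

\subsection{Phase diagram}

At fixed $x$, the vertex away from the Cooper channel has magnitude $(N_0\ell)^{-1}[1+O(1/\ell)]$, with a leading term independent of $R_s$. The particle-hole correction therefore lowers $T_0$ by the same factor $e$ as at zero range \cite{Petrov}. The shift $\mu-\varepsilon_F=O(\varepsilon_F/\ell)$ changes $\ln T_0$ only by $O(1/\ell)$. Equations (\ref{T0}) and (\ref{Ttilde}) give
\begin{equation}\label{shift}
\tilde T\simeq T_c\simeq\frac{e^{\gamma_E-1}}\pi\sqrt{2\varepsilon_F\,\varepsilon_Be^{x}} .
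\end{equation}
The weak-coupling part of the line is displaced by the factor $e^{-x}$ in binding energy. Related enhancements of $T_c$ were found in Refs.~\cite{Fischer,Tajima}.

We now take $x\gg1$ and follow the line to larger $\theta$. For $\delta\gtrsim T$, $G$ is at most of order $\theta$ up to logarithms, so Eq.~(\ref{exist}) holds. For $\delta\ll T$, let $L_2=\ln(T/E_R)=\ell-L_1$. Equation (\ref{Preg}) gives, to leading logarithmic order,
\begin{equation}
\chi=\frac{8N_0T}\delta,\qquad\frac{\partial n_{\rm reg}}{\partial T}=4N_0L_2,\qquad C_0'=2\gamma .
\end{equation}
Using $\kappa=1/E_R$, $\delta=E_RL_1$ and $T/E_R=x\theta/2$, we obtain
\begin{equation}
\alpha=\frac{L_1L_2}2,\qquad G=\frac{\pi^2a}{24}L_1x\theta^2,\qquad B=\frac{a\theta}{16}(L_1L_2)^3 .
\end{equation}
Condition (\ref{exist}) becomes $3\pi^4a\,x^2\theta^3<16L_1L_2^3$. At equality $x\sim\theta^{-3/2}$ up to logarithms, so $L_1\simeq L_2\simeq\ell/2$. The line of minima therefore ends at
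\begin{equation}\label{end}
x\simeq\frac{\sqrt{7\zeta(3)}}{6\pi^2}\,\frac{\ell^2}{\theta^{3/2}},\qquad\text{that is,}\qquad
\frac{\tilde T_{\rm end}}{T_F}\simeq0.078\left(\frac{\ln^2x}x\right)^{2/3},
\end{equation}
with relative corrections $O(\ln\ell/\ell)$.

At this point the two positive roots of Eq.~(\ref{cubic}) coincide, and the minimum merges with the pairing peak below it. Beyond it, the slow modes add only a rounded step to a rising $C_V(T)$. The parameters $\theta$, $x\theta^2$ and $\theta/\tilde r$ all vanish at the end point as $x\to\infty$, so it lies within the range of the expansion.

\subsection{Effective range dependence of the two-body boundary}

The results of this subsection use none of the preceding approximations.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $T>0$, $\varepsilon_B>0$ and $R_s<0$, and define}
\[
f_a=\max\left\{0,\ \tau\ln2-\frac1{x\tau}\right\},\qquad w=\left(1+\frac1{4x}\right)\frac{1-f_a}{2\tau}.
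\]
\emph{If $\mu\ge0$, then $f_a<1$ and}
\begin{equation}\label{thm1}
\frac{\varepsilon_B}{\varepsilon_F}\exp\left(\frac{x\varepsilon_B}{2\varepsilon_F}\right)\le8\,e^{1/\sqrt{48x}}\left(1-e^{-w}\right)^{x\tau/2}.
\end{equation}

\noindent\emph{Proof.} The density increases with $\mu$. The state with the same $T$, $\varepsilon_B$ and $R_s$ but with $\mu=0$ thus has density at most $n$, and Sec.~\ref{sec:occ} applies to it. In that state Eq.~(\ref{na}) reads $n_a\ge f_an$, so $2n_m\le(1-f_a)n$.

Positivity of $D_{\mathbf q}$ requires $\delta_+\ge0$. Integrating Eq.~(\ref{Nq}) over $\mathbf q$, with Eq.~(\ref{Dbound}) and Fatou's lemma, gives
\begin{equation}\label{nm}
n_m\ge-\frac{MT}{\pi[1+1/(4x)]}\ln\left(1-e^{-\delta_+/T}\right).
\end{equation}
The two bounds on $n_m$ imply $f_a<1$ and $e^{-\delta_+/T}\le1-e^{-w}$. Raising this to the power $T/E_R=x\tau/2$ gives Eq.~(\ref{thm1}). \hfill$\square$

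\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<\tau<1/\ln2$ and $\eta>0$. There is a constant $c(\tau,\eta)>0$ such that, for every $x>0$, $\mu\le0$ implies}
\begin{equation}
\varepsilon_B/\varepsilon_F\ge c(\tau,\eta)\,e^{-[h(\tau)+\eta]x}.
\end{equation}

The proof is given in Appendix~\ref{app:L}. At fixed $\tau<1/\ln2$ we have $e^{-w}=\sqrt2e^{-1/(2\tau)}+O(1/x)$. Every point of the $T_2$ line with $x\ge1$ therefore satisfies
\begin{equation}\label{both}
c(\tau,\eta)\,e^{-[h(\tau)+\eta]x}\le\frac{\varepsilon_B}{\varepsilon_F}\le C(\tau)\,e^{-h(\tau)x}
\end{equation}
for a finite $C(\tau)$, which proves Eq.~(\ref{rate}).

On any bounded range of $x$, Theorem 2 keeps the boundary away from $\varepsilon_B=0$, while Theorem 1 drives it to zero at large $x$. The shift to weaker binding found in Ref.~\cite{MLH} is thus a property of the exact model for sufficiently large range. The energy $2\varepsilon_Fh$ is the molecular threshold at which an ideal atom-molecule mixture has $\mu=0$, as the narrow-resonance picture \cite{Gurarie} suggests.

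The rate depends strongly on temperature: $h=0.027$, $0.18$ and $0.98$ at $\tau=0.25$, $0.5$ and $1$. The boundary therefore changes shape as it moves. If the last factor of Eq.~(\ref{thm1}) is dropped, we obtain $\varepsilon_B/\varepsilon_F\le[2+o(1)](\ln x)/x$ uniformly in temperature. This is twice the asymptotic value that follows from the ground-state mean-field equations of Ref.~\cite{Schonenberg}.

\section{Comparison to the experiment}\label{sec:E}

For weak binding in a harmonic trap of axial frequency $\omega_z$, the confinement gives $R_s=-(\ln2)/(M\omega_z)$ \cite{Hu,MLH}. Then $e^x=4^{\varepsilon_F/\omega_z}$. Within the two-channel model, Eq.~(\ref{shift}) predicts that weak-coupling measurements of $\tilde T/T_F$ at different confinements collapse when plotted against $4^{\varepsilon_F/\omega_z}\varepsilon_B/\varepsilon_F$. This test is free of the final-state effects that complicate radio-frequency spectra.

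The data of Ref.~\cite{Murthy} were taken at strong coupling and $T\gtrsim0.5T_F$, where our expansion for $\tilde T$ does not apply. Theorem 1 does apply, but its constant is too large to replace a numerical calculation. At $x=2$ and $\tau=0.5$, for example, it gives only $\varepsilon_B<1.6\varepsilon_F$.

Observing the exponential law (\ref{rate}) or the end point requires a narrow Feshbach resonance, for which $x$ can be much larger \cite{Schonenberg}. The logarithmic corrections to Eq.~(\ref{end}) will be substantial at realistic $x$.

\section{Conclusions}\label{sec:C}

We have determined how both boundaries of the pseudogap regime depend on a negative effective range. The two-body boundary obeys an explicit inequality at all couplings and temperatures. It moves to weaker binding exponentially in $k_F^2|R_s|$, at a rate that we have found exactly.

In the degenerate gas, the specific-heat boundary follows from the cubic equation (\ref{cubic}). At weak coupling it lies parametrically farther from $T_c$ than the DoS boundary, and at large range it terminates. The absence of a minimum in $C_V$ is then no evidence against pairing. Two problems remain open: a controlled calculation of $\tilde T$ at strong coupling with $x$ of order one, and a proof that the boundaries move monotonically with $x$.

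\appendix

\section{The double commutator}\label{app:D}

We set $\mu=0$, and take $\phi_{\mathbf p}=0$ unless both $\mathbf p$ and $\mathbf q-\mathbf p$ are inside the cutoff. Then $\phi_{\mathbf p}=\phi_{\mathbf q-\mathbf p}$, and
\begin{align}
[c_{\mathbf k\downarrow}c_{\mathbf p\uparrow},Q^\dagger]&=V^{-1/2}\left(\phi_{\mathbf p}\delta_{\mathbf k,\mathbf q-\mathbf p}-\phi_{\mathbf p}c^\dagger_{\mathbf q-\mathbf p\downarrow}c_{\mathbf k\downarrow}-\phi_{\mathbf k}c^\dagger_{\mathbf q-\mathbf k\uparrow}c_{\mathbf p\uparrow}\right),\nonumber\\
[Q,[c_{\mathbf k\downarrow}c_{\mathbf p\uparrow},Q^\dagger]]&=-V^{-1}(\phi_{\mathbf p}^2+\phi_{\mathbf k}^2)\,c_{\mathbf k\downarrow}c_{\mathbf p\uparrow}.
\end{align}
With spin symmetry these give
\begin{align}
\langle[b_{\mathbf q},[K,b^\dagger_{\mathbf q}]]\rangle&=\epsilon_{\mathbf q}/2+\nu,\nonumber\\
\langle[Q,[K,b^\dagger_{\mathbf q}]]\rangle=\langle[b_{\mathbf q},[K,Q^\dagger]]\rangle&=g\int_{\mathbf p}\phi_{\mathbf p}(1-2n_{\mathbf p}),\nonumber\\
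\langle[Q,[K,Q^\dagger]]\rangle&=\int_{\mathbf p}\phi_{\mathbf p}^2\left[(\epsilon_{\mathbf p}+\epsilon_{\mathbf q-\mathbf p})(1-2n_{\mathbf p})-2v_{\mathbf p}\right].
\end{align}
Since $\epsilon_{\mathbf p}+\epsilon_{\mathbf q-\mathbf p}=\phi_{\mathbf p}^{-1}-E+\epsilon_{\mathbf q}/2$, we have the identity
\begin{equation}\label{Dexact}
D_{\mathbf q}=\frac{\epsilon_{\mathbf q}}2\left[1+g^2\!\int_{\mathbf p}\phi_{\mathbf p}^2(1-2n_{\mathbf p})\right]+\nu-g^2\!\int_{\mathbf p}(\phi_{\mathbf p}+E\phi_{\mathbf p}^2)(1-2n_{\mathbf p})-2g^2\!\int_{\mathbf p}\phi_{\mathbf p}^2v_{\mathbf p}.
\end{equation}
At fixed $\mathbf q$ and $\Lambda\to\infty$,
\begin{equation}
\nu-g^2\!\int_{\mathbf p}\phi_{\mathbf p}=-\varepsilon_B+E_R\ln\frac E{\varepsilon_B},\qquad g^2\!\int_{\mathbf p}\phi_{\mathbf p}^2=\frac{E_R}E,\qquad g^2\!\int_{\mathbf p}\phi_{\mathbf p}^4=\frac{E_R}{3E^3}.
\end{equation}
As a check, in the vacuum with $E=\varepsilon_B$, Eq.~(\ref{Dexact}) gives $(\epsilon_{\mathbf q}/2-\varepsilon_B)(1+E_R/\varepsilon_B)$. This is the dimer energy times the squared norm of the dimer state.

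In the medium we use $\phi_{\mathbf p}\le1/E$ and $g^2\int_{\mathbf p}n_{\mathbf p}\le\sigma^2$. Together with Eq.~(\ref{v}) and Cauchy-Schwarz, these give
\begin{equation}
2g^2\!\int_{\mathbf p}(\phi_{\mathbf p}+E\phi_{\mathbf p}^2)n_{\mathbf p}\le\frac{4\sigma^2}E,\qquad
2g^2\!\int_{\mathbf p}\phi_{\mathbf p}^2|v_{\mathbf p}|\le2\sigma^2\sqrt{\frac{E_R}{3E^3}} .
\end{equation}
Dropping the negative term proportional to $\epsilon_{\mathbf q}n_{\mathbf p}$, we find
\begin{equation}
D_{\mathbf q}\le\frac{\epsilon_{\mathbf q}}2\left(1+\frac{E_R}E\right)-\varepsilon_B+E_R\left[\ln\frac E{\varepsilon_B}-1+\frac{8\varepsilon_F}E+4\varepsilon_F\sqrt{\frac{E_R}{3E^3}}\right].
\end{equation}
The choice $E=8\varepsilon_F$ gives Eq.~(\ref{Dbound}).

\section{Proof of Theorem 2}\label{app:L}

Suppose the theorem fails. At fixed $T$ and $\varepsilon_F$ there is then a sequence of systems with $\mu\le0$ and $(\varepsilon_B/\varepsilon_F)e^{(h+\eta)x}\to0$. Along it $\varepsilon_B\to0$, and
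\[
\delta_j\equiv E_R\ln(\varepsilon_F/\varepsilon_B)-\varepsilon_B=2\varepsilon_F(h+\eta)+E_Rk_j-\varepsilon_B,\qquad k_j\to\infty .
\]
On a subsequence, $\delta_j\to\delta_\infty\in(2\varepsilon_Fh,\infty]$. If $\delta_\infty$ is finite, then $E_R\to0$. In either case $\delta_j-E_RI\to\delta_\infty$ for any constant $I$. We compare the exact pressure $P$ with
\[
P_{\rm id}(\mu)=\frac{MT^2}\pi\left[-{\rm Li}_2(-e^{\mu/T})+{\rm Li}_2(e^{(2\mu-\delta_\infty)/T})\right].
\]

\emph{Pair amplitude.} We first need a stability estimate, which is auxiliary here; for the stability of the zero-range gas see Ref.~\cite{Stab}. All $n_{\mathbf p}$ are positive in the finite-volume Gibbs state. Define
\[
\Psi_\sigma(z)=V^{-1/2}\sum_{\mathbf p}n_{\mathbf p}^z\,c_{\mathbf p\sigma},\qquad b=V^{-1/2}\sum_{\mathbf q}b_{\mathbf q},\qquad F(z)=\langle b^\dagger\Psi_\downarrow(-z)\Psi_\uparrow(z)\rangle,
\]
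and let $Y=\int_{\mathbf p}\sqrt{n_{\mathbf p}}$. The function $F$ is analytic and bounded on the strip $|{\rm Re}\,z|\le1/4$.

On ${\rm Re}\,z=-1/4$ we have $\|\Psi_\downarrow(-z)\|^2=Y$ and $\langle\Psi_\uparrow(z)^\dagger\Psi_\uparrow(z)\rangle=Y$. Hence $|F|\le\sqrt{n_m}\,Y$ there. Anticommuting the two fermion operators gives the same bound on ${\rm Re}\,z=1/4$, and Hadamard's three-lines theorem extends it to $z=0$. By translation invariance $\langle H_{\rm int}\rangle=2gV\,{\rm Re}\,F(0)$. For any positive function $W$, therefore,
\begin{equation}\label{Hint}
\frac{\langle H_{\rm int}\rangle}V\ge-2g\sqrt{n_m}\int_{\mathbf p}\sqrt{n_{\mathbf p}}\ge-\int_{\mathbf p}\left[2W(\epsilon_{\mathbf p})n_{\mathbf p}+\frac{g^2n_m}{2W(\epsilon_{\mathbf p})}\right].
\end{equation}

\emph{Upper bound on $P$.} Choose $W(\epsilon)=W_0+\max\{0,\epsilon-\sqrt{\epsilon_1\epsilon}\}$, with $W_0,\epsilon_1>0$. Equation (\ref{Hint}) states that $\langle K\rangle\ge\langle K'\rangle$, where $K'$ describes free atoms and molecules. Its atomic dispersion is $\min\{\epsilon,\sqrt{\epsilon_1\epsilon}\}-W_0$. Its molecular threshold is $\delta_j-E_RI$, with
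\[
I=\lim_{\epsilon_\Lambda\to\infty}\left[\int_0^{\epsilon_\Lambda}\frac{d\epsilon}{W(\epsilon)}-\ln\frac{2\epsilon_\Lambda}{\varepsilon_F}\right].
\]
This limit is finite because $1/W-1/\epsilon=O(\epsilon^{-3/2})$. By the Gibbs variational principle, $P$ is at most the pressure of $K'$. We let $j\to\infty$, and then $\epsilon_1\to\infty$ and $W_0\to0$. Dominated convergence gives
\begin{equation}\label{Pup}
\limsup_jP(\mu)\le P_{\rm id}(\mu)\qquad(2\mu<\delta_\infty).
\end{equation}

\emph{Lower bound on $P$.} The ideal Fermi gas with no molecules is a trial state. Hence $P(0)\ge P_F$ for every threshold, where $P_F$ is the ideal Fermi pressure at $\mu=0$. This suffices if $\delta_\infty=\infty$. Otherwise we use $\partial P/\partial\nu=-n_m$ to write
\[
P(0)\ge P_F+\int_0^\infty d\nu'\,n_m(\nu+\nu').
\]
Fix $0<\mu_1<\delta_\infty/2$. The pressure is positive, convex in $\mu$ and decreasing in $\nu$. The density at $\mu=0$ is thus at most $P(\mu_1)/\mu_1$ for all $\nu'\ge0$, and by Eq.~(\ref{Pup}) this is bounded along the sequence.

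We apply Eq.~(\ref{nm}) with a fixed bound on the density in place of $n$, and with $\delta_+$ increased by $\nu'$. As $E_R\to0$, it gives
\[
\liminf_jn_m(\nu+\nu')\ge-\frac{MT}{\pi}\ln\left(1-e^{-(\delta_\infty+\nu')/T}\right).
\]
Fatou's lemma then yields $\liminf_jP(0)\ge P_{\rm id}(0)$.

\emph{Density.} Each system has a nonpositive chemical potential, so convexity gives $n\le[P(\mu_1)-P(0)]/\mu_1$ for $\mu_1>0$. Letting $j\to\infty$ and then $\mu_1\to0$, we obtain
\[
\varepsilon_F\le T\ln2-2T\ln\left(1-e^{-\delta_\infty/T}\right).
\]
The right side decreases strictly with $\delta_\infty$ and equals $\varepsilon_F$ at $\delta_\infty=2\varepsilon_Fh$. This contradicts $\delta_\infty>2\varepsilon_Fh$. \hfill$\square$

\section{Corrections to the fluctuation theory}\label{app:P}

The terms omitted from Eq.~(\ref{Omega}) are generated by closed fermion loops with four or more pair fields attached.

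\emph{Slow modes.} Their interaction is $N_0\beta_4|\Delta|^4/2$, with $\beta_4=7\zeta(3)/(8\pi^2T^2)$, so that $\beta_4\mathcal A/N_0=\theta$. The Hartree diagram shifts $r$ by $2\theta\ln(1/r)$, which amounts to $G\to G+2\theta$. It is the only ultraviolet-divergent self-energy of the classical 2D theory, and each further vertex costs a factor $\theta/r$. At $\tilde r$ these corrections are $O(\sqrt\theta)$. Six-point and higher vertices carry additional powers of $\theta\ell$. The BKT transition occurs where the shifted $r$ is of order $\theta$ \cite{Prokofev}, which gives $|t|=O(\theta\ell)$ at fixed $x$.

\emph{Fast modes at fixed $x$.} Cooper modes with $q\xi_0\sim1$ contribute at relative order $\theta$. The remaining modes have $N_0\Gamma=O(1/\ell)$ and produce the usual Fermi-liquid corrections. They rescale $T_0$ and change $\gamma$, $\chi$ and $\mathcal A$ by fractions of at most $O(1/\ell)$. The rescaling of $T_0$ drops out of Eqs.~(\ref{Ttilde}) and (\ref{dip}), which are written in terms of the true $T_c$.

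\emph{Fast modes at large $x$.} Here $\Gamma\simeq g^2/(\omega_{\mathbf q}-i\nu_n)$. The infrared contributions come from $\epsilon_{\mathbf q}\sim\delta$, where $v_Fq\sim\sqrt{\varepsilon_F\delta}\gg T$. We ignore logarithms in the following estimates.

A virtual fast line has strength $N_0\Gamma\sim E_R/\delta$ and acts within an angle $\sqrt{\delta/\varepsilon_F}$ of the Cooper configuration. A thermally occupied line has weight $g^2\int_{\mathbf q}N_{\mathbf q}\lesssim E_RT$. It adds two fermion denominators, one of order $v_Fq$ and the other at least of order $T$. In both cases the line costs
\[
\lambda=E_R/\sqrt{\varepsilon_F\delta}\lesssim x^{-1/2}.
\]
These terms vary with $\mu$ on the scale $\delta\gtrsim E_R$, so they change $\kappa$, $\alpha$ and $\mathcal A$ by fractions $O(\lambda)$. Momenta $q\sim k_F$ add a smooth self-energy of order $E_R$, which only rescales $T_0$.

The fast-fast and slow-fast quartic vertices are of order $N_0/(v_Fq)^2$ and $N_0/(Tv_Fq)$. The first shifts $\delta$ by at most about $E_R^2T/(\varepsilon_F\delta)\lesssim\theta\delta$. The second, taken twice, changes $\beta_4$ by a fraction $O(\theta)$. All these corrections are smaller than the logarithmic error already present in Eq.~(\ref{Preg}).

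\emph{Slope of the background.} Let $y=\delta/T$ and $N_y=1/(e^y-1)$. At fixed density, Eq.~(\ref{Preg}) gives
\begin{align}
m&\equiv T\frac{dy}{dT}=\frac{4\ln(1+N_y)-y}{1+4N_y},\nonumber\\
\frac{C_0}{2N_0T}&=\frac{\pi^2}3+\frac{(m+y)^2}4+\int_0^\infty du\,\frac{(u-m)^2e^{u+y}}{(e^{u+y}-1)^2},\nonumber\\
C_0'&=\frac{C_0}T-2N_0m^3N_y(1+N_y).
\end{align}
If $N_y\le1$, then $m\le4/5$ and $m^3N_y(1+N_y)<1.1$. If $N_y\ge1$, then
\[
m^3N_y(1+N_y)\le\frac{64N_y(1+N_y)^2}{(1+4N_y)^3}\,\frac{\ln^3(1+N_y)}{1+N_y}\le\frac{256}{125}\,\frac{27}{e^3}<2.8 .
\]
Both values are below $\pi^2/3$, so $C_0'>0$ for all $y$. Its limits are $\gamma$ as $y\to\infty$ and $2\gamma$ as $y\to0$.

\end{document}
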